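\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newmdtheoremenv{result}{Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\err}{\mathrm{err}}

\title{Independent Estimators are Asymptotically Optimal for Approximating Sums,\\ with Applications to Sublinear Time Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many sublinear time algorithms approximate a sum $g_1(x_1)+\dots+g_n(x_n)$ whose terms are themselves expensive to evaluate. We prove that for \emph{every} such problem it is optimal to estimate the terms independently and add the estimates. If any algorithm achieves error $\Delta$ with probability $1-\delta$ using $Q$ expected queries, then a sum of independent estimators achieves error $(1+\eta)\Delta$ with probability $1-\delta$ using $\mathrm{poly}(1/\eta)\cdot Q$ expected queries. The overhead does not depend on $n$, $\Delta$, $\delta$, the real-valued functions $g_i$, or the types of queries.

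This gives a general method for obtaining bounds that are optimal in accuracy and confidence, which Assadi and Nguyen (APPROX'22) asked for and achieved for the $h$-index and for triangles. For every graph parameter that is additive over disjoint unions, we show that the factor $\ln(1/\delta)$ of the median trick is necessary, and that any lower bound at constant accuracy and confidence is multiplied by $\eps^{-2}\ln(1/\delta)$. We also determine, up to a constant factor and for every $\delta$, the cost of approximately counting the Yes-instances of an arbitrary decision problem, from the sampling regime down to constant additive error.
\end{abstract}

\section{Introduction}

Many of the quantities studied in sublinear time algorithms are sums. The number of triangles in a graph, the size of its maximum matching, and its number of connected components all add up over disjoint parts of the graph. The $h$-index of an array is determined by counting the entries above a threshold. In most cases a single term cannot be read directly. It has to be estimated by an adaptive procedure, whose cost grows with the accuracy we ask of it. We abstract this as follows.

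\begin{definition}
In the \textbf{sum estimation problem} we have query access to $n$ separate inputs $x_1,\dots,x_n$, and we want to estimate $S(x):=g_1(x_1)+\dots+g_n(x_n)$ for given real-valued functions $g_i$. A \textbf{$(\Delta,\delta)$-algorithm} outputs, on every input, a number within $\Delta$ of $S(x)$ with probability at least $1-\delta$. An algorithm is \textbf{independent} if it outputs $Z_1+\dots+Z_n$, where $Z_i$ is computed from queries to $x_i$ alone, using its own randomness.
\end{definition}

Independent algorithms include uniform sampling and importance sampling, where most $Z_i$ make no queries at all. A general algorithm has much more freedom. It can move back and forth between the inputs, decide how much to spend on one after looking at the others, and combine its observations nonlinearly. The usual embedding argument for direct sums does not rule out a gain from this, since an approximation of $S(x)$ need not reveal anything about a given term. We show that there is essentially no gain.

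\begin{result}\label{res:main}
For any $g_1,\dots,g_n$, any $\Delta>0$, $\delta\in(0,1/3]$ and $\eta\in(0,1]$, a $(\Delta,\delta)$-algorithm with $Q$ expected queries can be replaced by an \underline{independent} $((1+\eta)\Delta,\delta)$-algorithm with $\mathrm{poly}(1/\eta)\cdot Q$ expected queries.
\end{result}

Moreover, the estimators $Z_i$ are described by one exponential moment of their error. So the complexity of the sum, in all parameters at once, reduces to a question about single terms. The same holds, with a constant factor loss in the error, under a promise such as $S(x)\le k$ (Theorem~\ref{thm:promise}); this is the form needed for relative error.

We give two applications. Below, $R_\tau(g)$ is the expected query complexity of computing a Boolean function $g$ with error probability $\tau$.

\begin{result}\label{res:apps}
\begin{enumerate}
\item[(i)] Let $Q(\eps,\delta)$ be the query complexity of estimating an additive graph parameter to within $\eps$ times the number of vertices, on graphs of degree at most $d$. For all $\eps'\ge 1.01\eps$,
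\[
Q(\eps,\delta)=\Omega\big((\eps'/\eps)^2\cdot\ln(1/\delta)\cdot Q(\eps',1/3)\big).
\]
\item[(ii)] For every partial Boolean function $g$ and $1\le\Delta\le n/100$, counting the Yes-instances among $n$ instances of $g$ to within $\pm\Delta$ with probability $1-\delta$ has query complexity
\[
\Theta\Big(\frac{n\cdot R_\tau(g)}{\max\{1,\rho\}}\Big),\qquad\text{where } \rho=\frac{\Delta^2}{n\ln(1/\delta)},\quad \tau=\frac{\min\{1,\rho\}\cdot\delta^{1/\Delta}}{3}.
\]
\end{enumerate}
\end{result}

Result~\ref{res:main} concerns queries. The estimators come from a duality argument, and we do not bound the time needed to find or run them. The result also does not compute the single-term costs, so for instance it does not tell us the complexity of counting a given subgraph at constant accuracy.

\subsection{Key Motivations}

Our work has two motivations, which come from different areas.

\paragraph{Optimal dependence on accuracy and confidence.}
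Assadi and Nguyen~\cite{AN22} argued that sublinear time algorithms should be optimized in $\eps$ and $\delta$ as well as in the input size. They asked for general techniques to do so, and in particular whether the ubiquitous factor $\ln(1/\delta)$ is necessary. They determined the complexity of the $h$-index and strengthened the triangle lower bound of~\cite{ELRS15}, in both cases by a reduction from estimating the number of ones in a string. Earlier tight bounds treat averages of directly readable values~\cite{CEG95,BKS01} and mixtures of noisy coins~\cite{LV21}. Each of these proofs relies on a hard distribution designed for the problem at hand.

Result~\ref{res:apps}(i) needs no such design. It applies to subgraph counts, connected components~\cite{CRT05}, and matchings and vertex covers~\cite{NO08,BRR23}, whether or not their complexity is known. In each case the median trick is optimal, up to a change of $\eps$ by one percent.

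\paragraph{Direct sum theorems for approximation.}
Strong direct sum and direct product theorems are known for computing $n$ values of a Boolean function~\cite{BB19,BDB25}, their parity~\cite{BKLS23}, and their majority~\cite{GM21}. The minimax theorem of Ben-David and Blais~\cite{BDB20} bounds the Hellinger distance that each query to a Boolean function can gain, and the lower bound in the sampling regime $\rho\ge1$ of Result~\ref{res:apps}(ii) can also be derived from it. In these works a term is either computed correctly or not. A real-valued term has a whole range of tradeoffs between bias, variance, tails and cost, and to our knowledge no general direct sum theorem was known for it.

The closest results are in statistics. Donoho and Liu~\cite{DL91}, Juditsky and Nemirovski~\cite{JN09}, and Polyanskiy and Wu~\cite{PW19} relate the estimation of linear functionals to two-point lower bounds. The last two use convex duality to show that affine estimators achieve the optimal error up to a constant factor, and \cite{PW19} also treats sums $\sum_i g(x_i)$ with deterministic $x_i$. In these results the observations are fixed in advance. In ours the algorithm chooses them adaptively and pays for them, the terms may all be different, and the error is preserved up to a factor $1+\eta$ for every $n$ and $\delta$.

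Our proof takes the use of duality from these works, estimators that may abort from~\cite{BB19}, and a price per query from~\cite{BDB25}. Duality gives two distributions for each term, one that punishes overestimates and one that punishes underestimates. The main new step (Lemma~\ref{lem:key}) shows that a typical \emph{single transcript} of any accurate algorithm already contains good estimates of the individual terms against these distributions. To prove it we interpolate between the two distributions at a random point, as in the van Trees inequality~\cite{GL95}, and apply a converse of the Chernoff bound to the posterior.

\section{Preliminaries}

\paragraph{Notation.} We write $[n]:=\{1,\dots,n\}$. For a distribution $\mu$ and a function $f$ on the same finite set, $\mu(f):=\sum_x\mu(x)f(x)$. Throughout, $\delta\in(0,1/3]$ and $K:=\ln(1/\delta)$.

\subsection{Basics of Query Complexity}

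A \emph{summand} consists of a finite set $X$ of inputs, a function $g:X\to\mathbb{R}$, and a finite set of queries. Each query has finitely many possible answers. The distribution of the answer depends only on the query and the input, and answers are drawn independently. This covers bit queries, noisy queries, and degree, neighbor, pair and edge-sample queries to a graph.

An algorithm for $g_1+\dots+g_n$ chooses, at each step, an index $i$ and a query to $x_i$. Its \emph{cost} is the maximum over inputs of its expected number of queries. We write $g^{+n}$ for the sum of $n$ copies of $g$, and $R_{\Delta,\delta}(\cdot)$ for the infimum cost of a $(\Delta,\delta)$-algorithm.

Since $S$ takes finitely many values, we may assume that a given algorithm for $S$ has finitely many possible outputs. Its \emph{transcript} $\omega$ lists its queries, their answers, and its output. Multiplying the probabilities of the successive steps gives the following.

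\begin{fact}\label{fact:product}
For each transcript $\omega$ there are $c(\omega)\ge0$ and functions $L_i^\omega:X_i\to[0,1]$ such that $\Pr(\omega\mid x)=c(\omega)\prod_i L_i^\omega(x_i)$ for all $x$.
\end{fact}

\begin{fact}[Median trick]\label{fact:median}
For odd $r$, the median of $r$ runs of a $(\Delta,\delta)$-algorithm fails with probability at most $(4\delta(1-\delta))^{r/2}\le\delta^{r/20}$.
\end{fact}

\subsection{Basic Probabilistic Tools}

We use Chebyshev's inequality and the following standard inequalities; see~\cite{BLM13,LT91}.

\begin{proposition}\label{prop:tools}
Let $Y_1,\dots,Y_n$ be independent, let $Y=\sum_iY_i$, and let $u>0$.
\begin{enumerate}
\item[(i)] \emph{Chernoff:} if $Y_i\in[0,M]$, then $\Pr(Y\ge u)\le(e\,\E Y/u)^{u/M}$.
\item[(ii)] \emph{Bernstein:} if $|Y_i-\E Y_i|\le M$, then $\Pr(|Y-\E Y|\ge u)\le2\exp\big(-u^2/(2\,\mathrm{Var}\,Y+2Mu/3)\big)$.
\item[(iii)] \emph{L\'evy:} if each $Y_i$ is symmetric, then $\Pr(\max_k|Y_1+\dots+Y_k|>u)$ and $\Pr(\max_i|Y_i|>u)$ are both at most $2\Pr(|Y|>u)$.
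\item[(iv)] \emph{Symmetrization:} if $Y'$ is an independent copy of $Y$ and $m$ is a median of $Y$, then $\Pr(|Y-m|>u)\le2\Pr(|Y-Y'|>u)$.
\item[(v)] \emph{Pinsker:} if $|f|\le1$, then $(\mu(f)-\nu(f))^2\le2\,\mathbb{D}(\mu\,\|\,\nu)$, where $\mathbb{D}$ is the KL-divergence in nats.
\end{enumerate}
\end{proposition}

The next lemma is a converse of the Chernoff bound: a sum with a very small tail has a small exponential moment. Its proof is the classical argument of Hoffmann-J{\o}rgensen (see~\cite{LT91}).

\begin{lemma}\label{lem:converse}
Let $Y_1,\dots,Y_n$ be independent, $z\in\mathbb{R}$ and $D\ge3$. Suppose $\Pr(|\sum_iY_i-z|>D)\le p\le e^{-10D}$.
\begin{enumerate}
\item[(i)] If $m_i$ is a median of $Y_i$, then $\sum_i\Pr(|Y_i-m_i|>2D)\le16p$.
\item[(ii)] If each $Y_i$ takes values in an interval of length $4D$, then $\E\, e^{|\sum_iY_i-z|}\le e^{D+1}$.
\end{enumerate}
\end{lemma}

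\begin{proof}
Let $Y_i'$ be independent copies and $\tilde Y_i:=Y_i-Y_i'$. Then $\Pr(|\sum_i\tilde Y_i|>2D)\le2p$.

(i) L\'evy's inequality gives $\Pr(\max_i|\tilde Y_i|>2D)\le4p$. By independence, $\sum_i\Pr(|\tilde Y_i|>2D)\le-\ln(1-4p)\le8p$. Now apply symmetrization to each $Y_i$.

(ii) Let $M$ be the largest absolute value of a partial sum of the $\tilde Y_i$. By L\'evy's inequality, $\Pr(M>2D)\le4p$. The same bound holds for the partial sums starting at any later index, as we may list those indices first. When a partial sum first exceeds $u$ in absolute value, it is at most $u+4D$ in absolute value. Hence $\Pr(M>u+6D)\le4p\Pr(M>u)$, and so $\Pr(M>2D+6Dj)\le(4p)^{j+1}$ for all $j\ge0$.

Since $|\sum_iY_i'-z|\le D$ with probability at least $1/2$, we get $\Pr(|\sum_iY_i-z|>3D+6Dj)\le2(4p)^{j+1}$. Therefore
\[
\E\, e^{|\sum_iY_i-z|}\le e^D+pe^{3D}+\sum_{j\ge0}2(4p)^{j+1}e^{9D+6Dj}\le e^D+e^{-7D}+16e^{-D}\le e^{D+1}.\qedhere
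\]
\end{proof}

\section{The Algorithm}

In this section we construct the independent algorithm of Result~\ref{res:main}.

\begin{theorem}\label{thm:main}
Let $\eta\in(0,1]$ and $\Delta,Q>0$. If $g_1+\dots+g_n$ has a $(\Delta,\delta)$-algorithm of cost at most $Q$, then it has an independent $((1+\eta)\Delta,\delta)$-algorithm of cost $O(\eta^{-19}Q)$.
\end{theorem}

We make no attempt to optimize the exponent. Fix the parameters
\begin{equation}\label{eq:params}
\gamma:=\frac{\eta}{20},\qquad D:=\frac{4K}{\gamma},\qquad Q':=400\gamma^{-15}Q,\qquad \kappa:=\frac{\gamma^4D}{Q'}.
\end{equation}
Note that $D\ge4/\gamma\ge80$ and $e^{-\gamma D}=\delta^4$. We multiply all $g_i$ by $D/\Delta$, so that \textbf{from now on $\Delta=D$}.

We first define the loss of an estimator and show that losses add up. We then assign to each summand a threshold, which is the loss we can achieve when a query has price $\kappa$. The algorithm works if the thresholds have a small total, and Section~\ref{sec:lower} proves that they do.

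\subsection{The Loss of an Estimator}

We measure errors with the capped exponential
\[
\psi(u):=\begin{cases}e^u&\text{if }|u|\le5D,\\ e^{5D}&\text{otherwise.}\end{cases}
\]
It satisfies $0<\psi(u)\le e^{5D}$ and $\psi(u)+\psi(-u)\ge2$.

\begin{definition}
An \textbf{estimator} for $g$ is an algorithm that queries $x$ and outputs a real number $Z$. Its \textbf{loss} on $x$ is $\ln\max_{\sigma=\pm1}\E\,\psi(\sigma(g(x)-Z))$.
\end{definition}

If the loss is at most $b$, then the error $\xi:=g(x)-Z$ satisfies
\begin{equation}\label{eq:sym}
\E\Big[\frac{\psi(\xi)+\psi(-\xi)}{2}-1\Big]\le e^b-1,\qquad\text{and hence}\qquad\Pr(|\xi|>5D)\le\frac{e^b-1}{e^{5D}-1},
\end{equation}
because the expression inside the expectation is nonnegative.

\begin{lemma}\label{lem:sum}
Suppose independent estimators $Z_i$ have losses at most $b_i$ on $x_i$, and $\sum_i(e^{b_i}-1)\le e^{3D}$. Then $|S(x)-\sum_iZ_i|\le\sum_ib_i+\gamma D$ with probability at least $1-\delta/2$. The condition holds whenever $\sum_ib_i\le3D$.
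\end{lemma}

\begin{proof}
Let $\xi_i$ be the errors. By~\eqref{eq:sym}, all $|\xi_i|\le5D$ except with probability $e^{-D}$. In that case $\prod_i\psi(\sigma\xi_i)=\exp(\sigma\sum_i\xi_i)$. The product has expectation at most $\exp(\sum_ib_i)$, so by Markov's inequality each sign $\sigma$ fails with probability at most $e^{-\gamma D}$. The total is at most $3\delta^4\le\delta/2$.
\end{proof}

The applications also use repeated runs on one input.

\begin{lemma}\label{lem:average}
If an estimator has loss at most $b\le1$ on $x$, then the average of $N$ runs is within $b+\sqrt{40b/N}$ of $g(x)$ with probability at least $0.9-4Nbe^{-5D}$.
\end{lemma}

\begin{proof}
Let $\xi':=\xi\cdot\one[|\xi|\le5D]$, so that $\E e^{\pm\xi'}\le e^b$. Jensen's inequality gives $|\E\xi'|\le b$. Also $\E\xi'^2\le2\,\E[\cosh\xi'-1]\le4b$. Apply Chebyshev's inequality to the average of the $\xi'$, and use $\Pr(\xi\ne\xi')\le4be^{-5D}$ from~\eqref{eq:sym}.
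\end{proof}

\subsection{A Weak Estimator}

A \emph{weak estimator} is an estimator that may abort, and that has finite expected cost on every input. We write $\acc$ for the event that it does not abort, and $T$ for its number of queries. Let $\phi(b):=(e^b-1)/b$, which is at least $1$ for $b>0$.

The next definition involves an allowance $W:X\to[0,\infty)$. We take $W\equiv0$ everywhere except in Section~\ref{sec:promise}.

\begin{definition}
A number $b>0$ is \textbf{feasible} for $g$ if some weak estimator satisfies, for all $x\in X$ and $\sigma=\pm1$,
\begin{equation}\label{eq:feasible}
\E\Big[\big(\psi(\sigma(g(x)-Z))-e^b-W(x)\big)\one_\acc\Big]+\kappa\,\phi(b)\,\E T<0.
\end{equation}
The \textbf{threshold} of $g$ is the infimum of its feasible numbers.
\end{definition}

Every $b>5D$ is feasible without any queries, so the threshold is finite.

\begin{lemma}\label{lem:restart}
If $b$ is feasible, then $g$ has an estimator that on each $x$ has loss at most $\ln(e^b+W(x))$ and makes at most $(b+W(x))/\kappa$ queries in expectation.
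\end{lemma}

\begin{proof}
Repeat the weak estimator until it does not abort. By~\eqref{eq:feasible}, $\Pr(\acc)>0$ and the conditional expectation of $\psi$ given $\acc$ is less than $e^b+W(x)$. Averaging~\eqref{eq:feasible} over $\sigma$ and using $\psi(u)+\psi(-u)\ge2$ gives $\kappa\phi(b)\E T<(e^b-1+W(x))\Pr(\acc)$. The expected total number of queries is $\E T/\Pr(\acc)\le(b+W(x))/\kappa$.
\end{proof}

\subsection{The Sum-Estimator Algorithm}

Let $b_i^*$ be the threshold of $g_i$. Theorem~\ref{thm:lower} below states that $\sum_ib_i^*\le(1+6\gamma)D$. So the following algorithm is well defined.

\begin{mdframed}
\texttt{sum-estimator}$(x_1,\dots,x_n)$.
\begin{enumerate}
\item Fix feasible numbers $b_1,\dots,b_n$ with $\sum_ib_i\le(1+7\gamma)D$.
\item For each $i$, independently run the estimator of Lemma~\ref{lem:restart} for $b_i$ on $x_i$, obtaining $Z_i$.
\item Return $Z_1+\dots+Z_n$.
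\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sum}, the error is at most $(1+8\gamma)D\le(1+\eta)\Delta$ with probability at least $1-\delta$. The cost is at most $\sum_ib_i/\kappa\le2D/\kappa=800\gamma^{-19}Q$.
\end{proof}

When the summands are identical, we can take the smallest $b_i$.

\begin{corollary}\label{cor:single}
If $g^{+n}$ has a $(D,\delta)$-algorithm of cost at most $Q$, then $g$ has an estimator with loss at most $b:=(1+7\gamma)D/n$ on all inputs and cost at most $b/\kappa=O(\eta^{-19}Q/n)$.
\end{corollary}

\begin{remark}
For identical summands and $\delta\ge e^{-n}$, the independent algorithm can be made to use $\mathrm{poly}(1/\eta)\cdot Q$ queries in the \emph{worst case}. Restart the estimator of Corollary~\ref{cor:single} whenever a run is about to exceed $T_0:=(1+b)/(\gamma\kappa)$ queries. This happens with probability at most $p:=\gamma b/(1+b)$, so the loss grows to at most $(1+2\gamma)b$. The number $T$ of queries to one input now satisfies $\E e^{T/T_0}\le(1+2p)/(1-ep)\le e^{6p}$. Since $np\le2\gamma D$, the total exceeds $13\gamma DT_0=\mathrm{poly}(1/\eta)(1+K/n)Q$ with probability at most $\delta^4$, and we stop there. Lemma~\ref{lem:sum} still gives error $(1+\eta)\Delta$ with probability $1-\delta$.
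\end{remark}

\section{The Lower Bound}\label{sec:lower}

We now show that if the thresholds have a large total, then no algorithm of cost $Q$ exists, however it interleaves its queries.

\begin{theorem}\label{thm:lower}
If $g_1+\dots+g_n$ has a $(D,\delta)$-algorithm of cost at most $Q$, then $\sum_ib_i^*\le(1+6\gamma)D$.
\end{theorem}

If $b_i^*=0$, we fix $x_i$ to an arbitrary value and remove that summand. For every remaining $i$ we choose some $b_i\in(0,b_i^*)$, which is infeasible. It suffices to prove $\sum_ib_i\le(1+6\gamma)D$.

We first turn infeasibility into hard distributions. We then extract estimates of the individual terms from a transcript, and finally use them to build weak estimators.

\subsection{The Hard Distributions}

Define $\beta_i(x):=1+(1-2\gamma)(e^{b_i}-1+W_i(x))$, where $W_i$ is the allowance of $g_i$.

\begin{lemma}\label{lem:dual}
There are a distribution $\mu_i$ on $X_i$ and a function $f_i:X_i\to[-1+2\gamma,1-2\gamma]$ with the following property. Draw $x\sim\mu_i$, and draw $\sigma=\pm1$ with $\E[\sigma\mid x]=f_i(x)$. Then every weak estimator run on $x$ satisfies
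\begin{equation}\label{eq:dual}
\E\Big[\big(\psi(\sigma(g_i(x)-Z))-\beta_i(x)\big)\one_\acc\Big]\ge-(1-2\gamma)\,\kappa\,\phi(b_i)\,\E T.
\end{equation}
\end{lemma}

\begin{proof}
To each weak estimator associate the vector of left-hand sides of~\eqref{eq:feasible}, indexed by $(x,\sigma)$. These vectors form a convex set, because weak estimators can be mixed. As $b_i$ is infeasible, this set misses the open negative orthant. A separating hyperplane gives a distribution on pairs $(x,\sigma_0)$ under which the left-hand side of~\eqref{eq:feasible} has nonnegative average for every weak estimator.

Let $\mu_i$ be the marginal distribution of $x$. Let $\sigma=\sigma_0$ with probability $1-2\gamma$, and let $\sigma$ be a uniform sign otherwise. Set $f_i(x):=\E[\sigma\mid x]$, and $f_i(x):=0$ outside the support of $\mu_i$. With $\xi=g_i(x)-Z$, the inequality $\psi(\xi)+\psi(-\xi)\ge2$ gives
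\begin{align*}
\E[(\psi(\sigma\xi)-1)\one_\acc]&\ge(1-2\gamma)\,\E[(\psi(\sigma_0\xi)-1)\one_\acc]\\
&\ge(1-2\gamma)\big(\E[(e^{b_i}-1+W_i(x))\one_\acc]-\kappa\phi(b_i)\E T\big).\qedhere
\end{align*}
\end{proof}

For $t\in[-1,1]$, define
\[
\pi_{i,t}(x):=\frac{\mu_i(x)(1+tf_i(x))}{1+t\mu_i(f_i)},\qquad\pi_t:=\pi_{1,t}\times\dots\times\pi_{n,t}.
\]
Thus $\pi_{i,0}=\mu_i$, and $\pi_{i,\pm1}$ is the distribution of $x$ given $\sigma=\pm1$.

Let $\delta_0:=\exp(-2\gamma^{-14}D)$. By Fact~\ref{fact:median}, at most $200\gamma^{-15}$ repetitions of the given algorithm reduce its failure probability to $\delta_0/3$. Call the resulting algorithm $\A$. Besides the fact that $\A$ has finite cost, we only use the following:
\begin{equation}\label{eq:assumption}
\parbox{0.85\textwidth}{for every $t\in[-1,1]$, on $x\sim\pi_t$ the algorithm $\A$ errs by more than $D$ with probability at most $\delta_0$, and makes at most $Q'$ queries in expectation.}
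\end{equation}

Let $P_t(\omega)$ be the probability of the transcript $\omega$ when $x\sim\pi_t$. All $P_t$ have the same support. For $\omega$ in this support, Fact~\ref{fact:product} shows that, given $\omega$, the inputs $x_i$ are \emph{independent}, with distributions
\[
\nu_{i,t}(x)\ \propto\ \mu_i(x)\,(1+tf_i(x))\,L_i^\omega(x).
\]
We suppress the dependence of $\nu_{i,t}$ on $\omega$. Since $1+tf_i\in[2\gamma,2]$, we have pointwise
\begin{equation}\label{eq:compare}
\gamma\,\mu_i\le\pi_{i,t}\le\gamma^{-1}\mu_i\qquad\text{and}\qquad\gamma\,\nu_{i,0}\le\nu_{i,t}\le\gamma^{-1}\nu_{i,0}.
\end{equation}

\subsection{What One Transcript Reveals}

In the rest of the proof, \emph{the experiment} is the following: draw $s$ uniformly from $[-1/2,1/2]$, draw $x\sim\pi_s$, and run $\A$ to obtain $\omega$.

\begin{lemma}\label{lem:key}
There is an event $\G$, determined by $(s,\omega)$ and of probability at least $1/2$ in the experiment, with the following property. For each $(s,\omega)\in\G$ there are real numbers $z_i$ and $r_i\ge2\gamma$ such that
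\[
\sum_i\ln r_i\le D+2\qquad\text{and}\qquad\E\,\psi(\sigma(g_i(x)-z_i))\le r_i\quad\text{for all }i,
\]
where in the expectation $x\sim\nu_{i,0}$ and $\sigma=\pm1$ has $\E[\sigma\mid x]=f_i(x)$.
\end{lemma}

\begin{proof}
Define $h_i:=\nu_{i,0}(f_i)$ and $H:=\sum_ih_i^2$. These depend only on $\omega$, and $H$ measures how much $\omega$ reveals about the signs.

We use two arguments. When $H$ is small, the output is accurate even for $t=\pm1$. When $H$ is large, the output is accurate at two nearby values of $t$, and we extrapolate from them; knowing the signs pays for the extrapolation.

\paragraph{The good event.}
Let $z$ be the output in $\omega$. Let $\err_t(\omega)$ be the probability that $|S(x)-z|>D$ given $\omega$, when $x\sim\pi_t$. By~\eqref{eq:assumption}, $\sum_\omega P_t(\omega)\err_t(\omega)\le\delta_0$ for every $t$. Put $a=a(\omega):=\min\{1/2,\sqrt{D/H}\}$, and let $\G$ be the event that
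\begin{equation}\label{eq:good}
\sum_{t\in\{s,\,s-a,\,s+a,\,-1,\,1\}}P_t(\omega)\,\err_t(\omega)\le28\,\delta_0P_s(\omega)\qquad\text{and}\qquad P_1(\omega)+P_{-1}(\omega)\le8P_s(\omega).
\end{equation}
Divide both left-hand sides by $P_s(\omega)$ and take expectations in the experiment. In the first, each of $t=s,-1,1$ contributes at most $\delta_0$. Each of $t=s\pm a$ contributes
\[
\sum_\omega\int_{-1/2}^{1/2}P_{s\pm a(\omega)}(\omega)\,\err_{s\pm a(\omega)}(\omega)\,ds\le\int_{-1}^{1}\sum_\omega P_t(\omega)\,\err_t(\omega)\,dt\le2\delta_0.
\]
This step is the reason for choosing $s$ at random: it lets the shift $a$ depend on the transcript. The two expectations are at most $7\delta_0$ and $2$, so Markov's inequality gives $\Pr(\G)\ge1/2$.

Fix $(s,\omega)\in\G$ from now on. Call $t$ \emph{safe} if $\err_t(\omega)\le e^{-11D}$.

\begin{claim}\label{clm:safe}
The point $s$ is safe. If $H\le\gamma^{-12}D$, then $1$ and $-1$ are safe. Otherwise, at least one of $s-a$ and $s+a$ is safe.
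\end{claim}

\begin{proof}
Let $\ell(t):=\ln P_t(\omega)$. By~\eqref{eq:good} and the choice of $\delta_0$, any of the five points $t$ with $\ell(t)\ge\ell(s)-\gamma^{-14}D$ is safe. In particular $s$ is safe. By Fact~\ref{fact:product},
\[
\ell(t)=\ell(0)+\sum_i\ln(1+th_i)-\sum_i\ln(1+t\mu_i(f_i)).
\]
Hence $\ell''\ge-J$ for $J:=H/(4\gamma^2)$, and $\ell(t)+Jt^2/2$ is convex.

Suppose $H\le\gamma^{-12}D$. With $\theta=(1+s)/2\in[1/4,3/4]$, convexity gives $\ell(s)\le\theta\ell(1)+(1-\theta)\ell(-1)+J/2$. Also $\ell(\pm1)\le\ell(s)+\ln8$ by~\eqref{eq:good}. Together these give $\ell(\pm1)\ge\ell(s)-2J-3\ln8\ge\ell(s)-\gamma^{-14}D$.

Otherwise $a=\sqrt{D/H}$, and convexity gives $\max\{\ell(s-a),\ell(s+a)\}\ge\ell(s)-Ja^2/2=\ell(s)-D/(8\gamma^2)$.
\end{proof}

\paragraph{Exponential moments of the posterior.}
Let $m_i$ be a median of $g_i$ under $\nu_{i,s}$, and let $Y_i$ be $g_i$ clipped to the interval $[m_i-2D,m_i+2D]$. Since $s$ is safe, Lemma~\ref{lem:converse}(i) and~\eqref{eq:compare} give
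\begin{equation}\label{eq:clip}
\sum_i\nu_{i,t}(Y_i\ne g_i)\le16\gamma^{-2}e^{-11D}\qquad\text{for all }t\in[-1,1].
\end{equation}
Define
\[
u_i(t):=\ln\nu_{i,t}(e^{Y_i}),\qquad v_i(t):=\ln\nu_{i,t}(e^{-Y_i}),\qquad U:=\sum_iu_i,\qquad V:=\sum_iv_i.
\]

If $t$ is safe, then by~\eqref{eq:clip}, $|\sum_iY_i-z|>D$ has posterior probability at most $17\gamma^{-2}e^{-11D}\le e^{-10D}$ under $\pi_t$. Lemma~\ref{lem:converse}(ii) then gives $U(t)\le z+D+1$ and $V(t)\le-z+D+1$. Also $U+V\ge0$ by Cauchy--Schwarz. Thus
\begin{equation}\label{eq:UV}
|U(t)-z|\le D+1\quad\text{and}\quad|V(t)+z|\le D+1\qquad\text{for safe }t.
\end{equation}

For independent copies $Y_i,Y_i'$ under $\nu_{i,t}$ we have $e^{u_i(t)+v_i(t)}-1=\E[\cosh(Y_i-Y_i')-1]$. The integrand is nonnegative, so by~\eqref{eq:compare} this quantity is at most $\gamma^{-4}$ times its value at $s$. Since $\ln(1+Cy)\le C\ln(1+y)$ for $C\ge1$ and $y\ge0$, we obtain
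\begin{equation}\label{eq:spread}
U(t)+V(t)\le\gamma^{-4}(U(s)+V(s))\le3\gamma^{-4}D\qquad\text{for all }t\in[-1,1].
\end{equation}

\begin{claim}\label{clm:extrapolate}
$U(1)+V(-1)\le H+2D+2$.
\end{claim}

\begin{proof}
If $H\le\gamma^{-12}D$, this follows from Claim~\ref{clm:safe} and~\eqref{eq:UV}. So assume $H>\gamma^{-12}D$.

Let $\tilde\nu_i\propto e^{Y_i}\nu_{i,0}$ and $\tilde h_i:=\tilde\nu_i(f_i)$. Then
\[
u_i(t)=u_i(0)+\ln(1+t\tilde h_i)-\ln(1+th_i).
\]
By Jensen's inequality, $\mathbb{D}(\nu_{i,0}\,\|\,\tilde\nu_i)=u_i(0)-\nu_{i,0}(Y_i)\le u_i(0)+v_i(0)$. Pinsker's inequality and~\eqref{eq:spread} now give
\[
\sum_i(\tilde h_i-h_i)^2\le M:=6\gamma^{-4}D,
\]
and $M\le H$. For $t\in[-1,1]$, both $1+th_i$ and $1+t\tilde h_i$ are at least $2\gamma$. Factoring the difference of squares and using Cauchy--Schwarz,
\begin{align*}
|U''(t)|&\le\sum_i\Big|\frac{\tilde h_i^2}{(1+t\tilde h_i)^2}-\frac{h_i^2}{(1+th_i)^2}\Big|
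\le\frac{1}{8\gamma^3}\sum_i|\tilde h_i-h_i|\big(2|h_i|+|\tilde h_i-h_i|\big)\\
&\le\frac{3\sqrt{MH}}{8\gamma^3}\le\gamma^{-5}\sqrt{DH}.
\end{align*}

By Claim~\ref{clm:safe}, there are two safe points at distance $\sqrt{D/H}$. By~\eqref{eq:UV}, the values of $U$ at these points differ by at most $3D$. So $|U'|\le3\sqrt{DH}$ somewhere between them, and therefore $|U'|\le3\gamma^{-5}\sqrt{DH}$ on all of $[-1,1]$. Using~\eqref{eq:spread} at $t=-1$,
\[
U(1)+V(-1)\le6\gamma^{-5}\sqrt{DH}+3\gamma^{-4}D\le(6\gamma+3\gamma^8)H\le H.\qedhere
\]
\end{proof}

\paragraph{The estimates.}
Draw $x\sim\nu_{i,0}$ and $\sigma$ as in the lemma. Then $\Pr(\sigma=\pm1)=(1\pm h_i)/2$, and given $\sigma$ we have $x\sim\nu_{i,\sigma}$. So for any real $y$,
\[
\E\,e^{\sigma(Y_i(x)-y)}=\frac{1+h_i}{2}\,e^{u_i(1)-y}+\frac{1-h_i}{2}\,e^{v_i(-1)+y}.
\]
We let $z_i$ be the minimizer and $r_i^0$ the minimum, namely
\[
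z_i:=\frac{u_i(1)-v_i(-1)}{2}+\frac12\ln\frac{1+h_i}{1-h_i},\qquad r_i^0:=\sqrt{1-h_i^2}\;e^{(u_i(1)+v_i(-1))/2}.
\]
Given $x$, each sign has probability at least $\gamma$, so $r_i^0\ge2\gamma$. By Claim~\ref{clm:extrapolate},
\[
\sum_i\ln r_i^0\le-\frac H2+\frac{U(1)+V(-1)}{2}\le D+1.
\]

Both $u_i(1)$ and $-v_i(-1)$ lie within $2D$ of $m_i$, so $|z_i-m_i|\le2D+\frac12\ln(1/\gamma)\le3D$. Hence, whenever $Y_i(x)=g_i(x)$, we have $|g_i(x)-z_i|\le5D$ and $\psi(\sigma(g_i(x)-z_i))=e^{\sigma(Y_i(x)-z_i)}$. We may therefore take
\[
r_i:=r_i^0+e^{5D}\,\nu_{i,0}(Y_i\ne g_i).
\]
Finally, by~\eqref{eq:clip}, $\sum_i\ln(r_i/r_i^0)\le e^{5D}\cdot16\gamma^{-2}e^{-11D}/(2\gamma)\le1$. This proves Lemma~\ref{lem:key}.
\end{proof}

\subsection{Reducing One Summand to the Sum}

Let $\bar\beta_i:=\nu_{i,0}(\beta_i)$, which is a function of $\omega$. We use $\A$ to build a weak estimator for $g_i$.

\begin{mdframed}
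\texttt{summand-estimator}$_i(x)$.
\begin{enumerate}
\item Draw $s$ uniformly from $[-1/2,1/2]$, and draw $x_j\sim\pi_{j,s}$ for all $j\ne i$.
\item Run $\A$ with $x_i=x$, simulating the queries to the other inputs. Let $\omega$ be its transcript.
\item Abort unless $P_s(\omega)>0$, $(s,\omega)\in\G$, and $r_i<\bar\beta_i$.
\item With probability $\gamma\,\pi_{i,s}(L_i^\omega)/\mu_i(L_i^\omega)$ output $z_i$; otherwise abort.
\end{enumerate}
\end{mdframed}

The probability in the last step is at most $1$ by~\eqref{eq:compare}. That step corrects for the fact that the real input will come from $\mu_i$ and not from $\pi_{i,s}$.

\begin{lemma}\label{lem:master}
Under assumption~\eqref{eq:assumption}, the experiment satisfies
\[
\E\Big[\one_\G\Big(\sum_i\ln\bar\beta_i-D-2\Big)\Big]\le\gamma D.
\]
\end{lemma}

\begin{proof}
Let $Q_i$ be the expected number of queries to $x_i$ in the experiment, so that $\sum_iQ_i\le Q'$. Run \texttt{summand-estimator}$_i$ on $x\sim\mu_i$. By~\eqref{eq:compare} it makes at most $Q_i/\gamma$ queries in expectation.

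If $(s,\omega)$ passes the third step, the joint density of $s$, $\omega$, $x$ and not aborting is
\[
c(\omega)\prod_{j\ne i}\pi_{j,s}(L_j^\omega)\cdot\mu_i(x)L_i^\omega(x)\cdot\frac{\gamma\,\pi_{i,s}(L_i^\omega)}{\mu_i(L_i^\omega)}=\gamma\,P_s(\omega)\,\nu_{i,0}(x).
\]
By Lemma~\ref{lem:key}, the left-hand side of~\eqref{eq:dual} is thus at most $-\gamma\,\E[\one_\G(\bar\beta_i-r_i)_+]$, where the expectation is in the experiment and $y_+:=\max\{y,0\}$. Lemma~\ref{lem:dual} gives
\begin{equation}\label{eq:linear}
\E[\one_\G(\bar\beta_i-r_i)_+]\le(1-2\gamma)\,\gamma^{-2}\kappa\,\phi(b_i)\,Q_i.
\end{equation}

We convert this to logarithms. Put $\beta_i^0:=2\gamma+(1-2\gamma)e^{b_i}$. Then $\beta_i^0\le\bar\beta_i$ and $\beta_i^0\le e^{b_i}$. The slope of a chord of $\ln$ decreases as either endpoint moves right. Since $r_i\ge2\gamma$,
\[
\ln\bar\beta_i-\ln r_i\le(\bar\beta_i-r_i)_+\cdot\frac{\ln\beta_i^0-\ln(2\gamma)}{\beta_i^0-2\gamma}\le(\bar\beta_i-r_i)_+\cdot\frac{b_i+\ln(1/(2\gamma))}{(1-2\gamma)e^{b_i}}.
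\]
Because $1-e^{-b}\le\min\{1,b\}$, we have $\phi(b)e^{-b}\big(b+\ln(1/(2\gamma))\big)\le1+\ln(1/(2\gamma))\le1/\gamma$. With~\eqref{eq:linear} this yields
\[
\E[\one_\G(\ln\bar\beta_i-\ln r_i)]\le\gamma^{-3}\kappa\, Q_i.
\]
Sum over $i$, and use $\sum_i\ln r_i\le D+2$ on $\G$ together with $\gamma^{-3}\kappa Q'=\gamma D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By concavity, $\ln\bar\beta_i\ge\ln\beta_i^0\ge(1-2\gamma)b_i$. As $\Pr(\G)\ge1/2$, Lemma~\ref{lem:master} gives $(1-2\gamma)\sum_ib_i\le D+2+2\gamma D\le(1+3\gamma)D$. Since $\gamma\le1/20$, this implies $\sum_ib_i\le(1+6\gamma)D$.
\end{proof}

\subsection{Inputs with a Promise}\label{sec:promise}

The cost of a relative approximation usually depends on the size of the answer. To capture this, give each input a weight $w_i(x_i)\ge0$, and call $x$ \emph{admissible} if $\sum_iw_i(x_i)\le1$. For example, if $g_i\ge0$, the weights $w_i=g_i/k$ express the promise $S(x)\le k$.

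\begin{theorem}\label{thm:promise}
There are absolute constants $c,C>0$ such that the following holds. Suppose each $w_i$ is at most $c/\ln(1/\delta)$ and vanishes on some input. Suppose an algorithm achieves error $\Delta$ with probability $1-\delta$ using at most $Q$ expected queries on all admissible inputs. Then an independent algorithm achieves error $C\Delta$ with probability $1-\delta$ using at most $CQ$ expected queries on all admissible inputs.
\end{theorem}

\begin{proof}
Take $\eta=1$ in~\eqref{eq:params}, so that $\gamma=1/20$. Define the thresholds using the allowances $W_i:=\Lambda w_i$, where $\Lambda:=\gamma^{-5}D$. We show that again $\sum_ib_i^*\le(1+6\gamma)D$.

This suffices. It gives feasible $b_i$ with $\sum_ib_i\le2D$. On admissible inputs, the estimators of Lemma~\ref{lem:restart} then have total loss at most $2D+\Lambda=O(D)$ and total cost at most $(2D+\Lambda)/\kappa=O(Q)$. Lemma~\ref{lem:sum} applies because $e^{2D}+\Lambda\le e^{3D}$.

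To bound the thresholds, choose $b_i\in(0,b_i^*)$ and $\mu_i$ as before. Whenever we remove a summand, we fix its input to one of weight zero. Let $w_{\max}:=c/K$, and take $c$ so small that $(e/4)^{1/w_{\max}}\le\delta_0/3$, $\Lambda w_{\max}\le1$, and $w_{\max}\le\gamma^2/128$.

\paragraph{Case I: $\sum_i\mu_i(w_i)\le\gamma/4$.}
By~\eqref{eq:compare}, the total weight has mean at most $1/4$ under every $\pi_t$. By the Chernoff bound, $x\sim\pi_t$ is inadmissible with probability at most $\delta_0/3$. On admissible inputs, the amplified algorithm $\A$ has cost at most $Q'/2$ and failure probability at most $\delta_0/3$. Stop it after $3Q'/(2\delta_0)$ queries. It then satisfies~\eqref{eq:assumption}, and the proof of Theorem~\ref{thm:lower} gives $\sum_ib_i\le(1+6\gamma)D$.

\paragraph{Case II: $\sum_i\mu_i(w_i)>\gamma/4$.}
We show that this is impossible. Remove summands until $\sum_i\mu_i(w_i)\in[\gamma/8,\gamma/4]$. Then~\eqref{eq:assumption} holds as in Case I, so Lemma~\ref{lem:master} applies. Since $\Lambda w_{\max}\le1$,
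\[
\ln\bar\beta_i\ge\ln\big(1+0.9\Lambda\,\nu_{i,0}(w_i)\big)\ge\frac\Lambda2\,\nu_{i,0}(w_i)\ge\frac{\gamma\Lambda}{2}\,\nu_{i,s}(w_i).
\]
Here $\nu_{i,s}(w_i)$ is the conditional expectation of $w_i(x_i)$ given $(s,\omega)$. So Lemma~\ref{lem:master} gives
\[
\frac{\gamma\Lambda}{2}\,\E\Big[\one_\G\sum_iw_i(x_i)\Big]\le D+2+\gamma D\le2D.
\]
Under each $\pi_s$, the total weight has mean at least $\gamma^2/8$, and its variance is at most $w_{\max}$ times its mean. By Chebyshev's inequality it is at least $\gamma^2/16$ with probability at least $3/4$. As $\Pr(\G)\ge1/2$, the expectation above is at least $\gamma^2/64$. Thus $\Lambda\le256\gamma^{-3}D$, which contradicts $\Lambda=400\gamma^{-3}D$.
\end{proof}

\section{Additive Graph Parameters}

We now use our results to prove lower bounds. The first one runs the median trick in reverse: an algorithm with high accuracy and confidence yields a much cheaper algorithm with low accuracy and confidence.

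\begin{theorem}\label{thm:amplify}
For every summand $g$, all $n\ge1$, $\eta\in(0,1]$, $\eps>0$ and $\eps'\ge(1+\eta)\eps$,
\[
R_{\eps n,\delta}(g^{+n})\ \ge\ \Omega\big(\eta^{O(1)}\big)\cdot\min\big\{n,\ (\eps'/\eps)^2\ln(1/\delta)\big\}\cdot R_{\eps',1/3}(g).
\]
\end{theorem}

\begin{proof}
Take an $(\eps n,\delta)$-algorithm of cost at most $Q$. Running it on $n$ copies of one input shows that $Q\ge R_{\eps',1/3}(g)$. This settles the case $n<8\ln(3)/\gamma$.

Otherwise, increase $\delta$ if necessary so that $D\le n/2$. This changes the claimed bound by a factor of at most $8/\gamma$. Rescale $g$, $\eps$ and $\eps'$ so that $\eps=D/n$. Corollary~\ref{cor:single} gives an estimator of cost $O(\eta^{-19}Q/n)$ and loss at most
\[
b=(1+7\gamma)\eps\le\min\{1,\ (1-\eta/4)\eps'\}.
\]

Average $N:=\lceil640\,b/(\eta\eps')^2\rceil$ runs. We have $Nb\le1+640/\eta^2$ and $D\ge80/\eta$. So by Lemma~\ref{lem:average}, the average is within $\eps'$ of $g(x)$ with probability at least $2/3$. Since $N=O(1+\eta^{-2}(\eps/\eps')^2n/K)$, the cost is $O(\eta^{-21}Q)\cdot\big(1/n+(\eps/\eps')^2/K\big)$.
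\end{proof}

A graph parameter $F$ is \emph{additive} if its value on a disjoint union is the sum of its values on the parts. Fix a class of graphs closed under isomorphism and disjoint union, such as all graphs, or all graphs of degree at most $d$. Let $Q_F(N,\eps,\delta)$ be the cost of estimating $F$ to within $\eps N$, with probability $1-\delta$, on $N$-vertex graphs from the class. Any fixed selection of degree, neighbor and pair queries may be allowed.

\begin{corollary}\label{cor:graphs}
Let $F$ be additive, $\eps'\ge(1+\eta)\eps$, and $n\ge(\eps'/\eps)^2\ln(1/\delta)$. Then for all $N$,
\[
Q_F(nN,\eps,\delta)\ \ge\ \Omega\big(\eta^{O(1)}\big)\cdot(\eps'/\eps)^2\ln(1/\delta)\cdot Q_F(N,\eps',1/3).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:amplify} to $g=F/N$ on the $N$-vertex graphs of the class. A query to a disjoint union of $n$ such graphs can be answered with at most one query to one of them.
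\end{proof}

Let $Q_F(\eps,\delta):=\sup_NQ_F(N,\eps,\delta)$. Taking the supremum in Corollary~\ref{cor:graphs} proves Result~\ref{res:apps}(i). Together with Fact~\ref{fact:median}, it shows that every additive parameter satisfies
\[
\Omega\big(\ln(1/\delta)\big)\cdot Q_F(1.01\eps,1/3)\ \le\ Q_F(\eps,\delta)\ \le\ O\big(\ln(1/\delta)\big)\cdot Q_F(\eps,1/3).
\]

\begin{remark}
Corollary~\ref{cor:graphs} also holds with edge-sample queries if we compare graphs with exactly $m$ edges to graphs with exactly $nm$ edges. A uniform edge of the union is then a uniform edge of a uniformly chosen part. In particular, the corollary applies to counting copies of any connected subgraph in the query model of~\cite{AN22}.
\end{remark}

\section{The Approximate Counting Problem}

We finally consider a nonconstant $g:X\to\{0,1\}$, where $X$ may be any promise set. Here the single-term question has an explicit answer in terms of $R_\tau(g)$. Write $R(g):=R_{1/3}(g)$, and assume that it is finite.

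\begin{theorem}\label{thm:count}
\begin{enumerate}
\item[(i)] Let $1\le\Delta\le n/100$, $\rho:=\Delta^2/(nK)$ and $\tau:=\frac13\min\{1,\rho\}\,\delta^{1/\Delta}$. Then
\[
R_{\Delta,\delta}(g^{+n})=\Theta\big(n\,R_\tau(g)/\max\{1,\rho\}\big).
\]
\item[(ii)] Let $\eps>0$ be below a sufficiently small absolute constant, and let $K/\eps^2\le k\le n$. Under the promise $S(x)\le k$, the cost of estimating $S(x)$ to within $\eps k$ with probability $1-\delta$ is
\[
\Theta\Big(R(g)\cdot\frac{n\ln(1/\delta)}{\eps^2k}\Big).
\]
\end{enumerate}
\end{theorem}

For $\rho\ge1$, part (i) says that sampling is optimal. For $\Delta=1$, it says that each instance costs as much as solving it with error $\delta/n$, in line with the strong direct sum theorem of~\cite{BB19}. When $g$ is a single bit, part (ii) is the bound underlying the lower bounds of~\cite{AN22}. When $g$ is a noisy coin, it has the form of the bound of~\cite{LV21}.

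\subsection{The Lower Bounds}

\begin{proof}[Proof of the lower bound in (i)]
Theorem~\ref{thm:amplify} with $\eps=\Delta/n$ and $\eps'=1/3$ gives $\Omega(nR(g)/\max\{1,\rho\})$. This suffices when $\tau\ge1/9$. If $\rho\ge1$, then $K/\Delta\le\Delta/n\le1/100$, and so $\tau\ge1/9$. We may thus assume $\tau<1/9$ and $\rho<1$.

Apply Corollary~\ref{cor:single} with $\eta=1$, so that $D=80K$. After rescaling, $g$ takes the values $0$ and $\lambda:=D/\Delta\le D$. We obtain an estimator of cost $O(Q/n)$ and loss $b\le2\lambda\Delta/n\le\lambda/50$. Round its output to the nearer of $0$ and $\lambda$. This can be wrong only if $|\xi|\ge\lambda/2$.

Since $\sinh y\ge ye^{y/2}/2$ for $y\ge0$, we have $\cosh(\lambda/2)-1=2\sinh^2(\lambda/4)\ge\lambda^2e^{\lambda/4}/32$. By~\eqref{eq:sym}, the error probability is at most
\[
\frac{e^b-1}{\cosh(\lambda/2)-1}\le\frac{32\,be^b}{\lambda^2e^{\lambda/4}}\le\frac{64\Delta}{n\lambda}\,e^{-\lambda/5}\le\rho\,\delta^{1/\Delta}=3\tau.
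\]
As $(3\tau)^2\le\tau$, Fact~\ref{fact:median} gives $R_\tau(g)=O(Q/n)$.
\end{proof}

\begin{proof}[Proof of the lower bound in (ii)]
Use the proof of Theorem~\ref{thm:promise} with $w_i=g/k\le\eps^2/K$, and take the smallest $b_i$, which is at most $2D/n$. Lemma~\ref{lem:restart} gives an estimator that has cost $O(Q/n)$ on $0$-inputs, and loss at most $b:=2D/n+\Lambda/k=O(K/k)$ on all inputs.

After rescaling, $g$ takes the values $0$ and $\lambda:=D/(\eps k)$. For small $\eps$ we have $b=O(\eps^2)\le1$ and $b=O(\eps\lambda)\le\lambda/8$. Average $N:=\lceil2560\,b/\lambda^2\rceil=O(\eps^2k/K)$ runs. Since $Nb=O(\eps^2)$, Lemma~\ref{lem:average} shows that rounding the average gives $g(x)$ with probability at least $0.8$.

If the runs exceed ten times their cost bound for $0$-inputs, stop and answer $1$. This adds at most $0.1$ to the error probability. Hence $R(g)=O(NQ/n)$, as required.
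\end{proof}

\subsection{The Algorithms}

The matching algorithms use the randomized telescoping sums of~\cite{McL11,RG15}.

\begin{proof}[Proof of the upper bound in (i)]
Suppose first that $\Delta\le300K$, so that $\rho\le3$. Solve each instance with error $\tau':=\Delta\delta^{1/\Delta}/(3n)\ge\tau/300$. By the Chernoff bound, $\Delta$ or more answers are wrong with probability at most $\delta$. The cost is $O(nR_\tau(g))$.

Now suppose $\Delta>300K$, and let $\rho':=\rho/300>\Delta/n$. Define
\[
\tau_j:=\min\{\rho',1/3\}\cdot8^{-j},\qquad p_j:=(\tau_0/\rho')\cdot4^{-j}\le1.
\]
Let $J\ge1$ be the least index with $\tau_J\le\Delta/(2n)$. Let $B_j$ and $B_j'$ be independent runs of an algorithm for $g$ with error $\tau_j$, and put $B'_{-1}:=0$. For each instance, draw independent indicators $I_j$ with mean $p_j$, and output
\[
Z:=\sum_{j=0}^{J}\frac{I_j}{p_j}\,(B_j-B'_{j-1}),
\]
carrying out only the runs with $I_j=1$.

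Since $\E Z=\E B_J$, the total bias is at most $n\tau_J\le\Delta/2$. The term $j=0$ has variance at most $3\rho'$. A term $j\ge1$ has variance at most $9\tau_j/p_j=9\rho'2^{-j}$. So the total variance is at most $12n\rho'=12\Delta^2/(300K)$. Each term deviates from its mean by at most $2/p_J\le2\rho'/\tau_J\le32\Delta/(300K)$. By Bernstein's inequality, the sum deviates from its mean by $\Delta/2$ or more with probability at most $2\delta^2\le\delta$.

By Fact~\ref{fact:median}, level $j$ costs $O((j+1)R_{\tau_0}(g))$. The total cost is therefore $O(np_0R_{\tau_0}(g))$. This matches the claim, as $\tau_0\ge\tau/100$ and $p_0=\min\{1,100/\rho\}$.
\end{proof}

\begin{proof}[Proof of the upper bound in (ii)]
Use the second algorithm above with $\Delta=\eps k$, and with $2k$ in place of $n$ in the definitions of $\rho$ and $J$. Then $\Delta>300K$, $\tau_0\ge1/600$, and $p_0=O(K/(\eps^2k))$.

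We implement $B_j$ by a random walk, in the spirit of~\cite{LV21}. Repeat an algorithm for $g$ with error $1/3$. Answer $0$ once the zeros lead by $\lceil\log_2(1/\tau_j)\rceil$, and answer $1$ once the ones lead by $\lceil\log_2(n/(k\tau_j))\rceil$. By the gambler's ruin formulas, on $1$-inputs the error is at most $\tau_j$ and the expected number of repetitions is $O(j+1+\log(n/k))$. On $0$-inputs the error is at most $\tau_jk/n$ and the expected number of repetitions is $O(j+1)$.

The bias and variance bounds for a $0$-input thus shrink by the factor $k/n$. There are at most $k$ $1$-inputs, so the totals are at most those for $2k$ instances, and the analysis above applies. The cost is $O\big(p_0(n+k\log(n/k))R(g)\big)=O(p_0nR(g))$.
\end{proof}

\end{document}
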